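\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Def}{\mathrm{Def}_{\g}}
\newcommand{\formal}{[[\nu]]}
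\newcommand{\weyl}{\star_{\mathrm{W}}}
\newcommand{\op}{\mathrm{op}}

\title{Equivariant Star Products on Symplectic Manifolds\\
  without Invariant Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We study star products with quantum momentum maps on symplectic
  manifolds without assuming an invariant connection. For every
  Hamiltonian action we give complete invariants in a relative
  cohomology group which contains the second equivariant cohomology.
  We then construct, for every non-compact connected Lie group, a free
  Hamiltonian action which has an equivariant differential star product
  but preserves no connection. For the same action some equivariant
  cohomology class belongs to no equivariant star product. Thus the
  injectivity in the classification of Reichert and Waldmann needs no
  connection, while the surjectivity can fail for every non-compact
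  connected group.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Formal star products \cite{BFFLS} on a symplectic manifold
$(M,\omega)$ are classified by a characteristic class in
$[\omega]/\nu+\HH^2_{\mathrm{dR}}(M)\formal$, see
\cite{NT,Deligne,Fedosov,BCG,GR99} and the textbook \cite{Waldmann}.
Bertelson, Bieliavsky and Gutt \cite{BBG} proved the analogous result
for invariant star products, and Reichert and Waldmann \cite{RW}
refined it to include quantum momentum maps \cite{Xu}. Let a Lie
algebra $\g$ act on $M$ with equivariant momentum map $J_0$. An
\emph{equivariant star product} is an invariant star product together
with a quantum momentum map deforming $J_0$, and $\Def(M,\omega)$
denotes the set of equivalence classes of these pairs. The main theorem
of \cite{RW} is a bijection
\begin{equation}
  \label{eq:RW}
  c_\g^{\mathrm{RW}}\colon \Def(M,\omega)\longrightarrow
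  \frac{[\omega-J_0]}{\nu}+\HH^2_\g(M)\formal ,
\end{equation}
where $\HH^2_\g(M)$ is the equivariant cohomology in the Cartan model.
For Poisson manifolds, invariant star products were classified by
Dolgushev \cite{Dolgushev}. Equivariant ones were classified by
Esposito, Nest, Schnitzer and Tsygan \cite{ENST} under assumptions on
the group and the manifold; see also the earlier preprint \cite{EKS} on
proper actions.

The results of \cite{BBG,RW,Dolgushev} all assume that the action
\emph{preserves a connection}. Some assumption is needed for
\eqref{eq:RW}: extending a result of \cite{ACMP}, Tang \cite{Tang} gave
an action with no invariant star product at all. The weakest possible
assumption is therefore that $\Def(M,\omega)$ is not empty, and two
questions arise. Does this already force an invariant connection? If
not, how much of \eqref{eq:RW} remains true?

The first question has a positive answer for Vey star products by
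Lichnerowicz \cite{Lichnerowicz}, and for natural star products by Xu
\cite{Xu} and Gutt and Rawnsley \cite{GR03}. These arguments use a
bound on the orders of the first two cochains, although the conclusion
is sometimes quoted without it, see e.g.\ \cite[Sect.~2.1]{Hamachi}.
The invariant products of \cite{LO,AB} need no connection, but they are
not given by bidifferential operators. To our knowledge both questions
have been open for general differential star products. We answer them
here.

Our first result holds for every action. Its invariants take values in
the relative cohomology $\HH^2(M,\g)$ of the restriction map from
differential forms to Lie algebra cochains. This group contains
$\HH^2_\g(M)$.

\begin{maintheorem}[Classification for arbitrary actions]
  \label{main:A}
  Let $(M,\omega)$ be a connected symplectic manifold with a strongly
  Hamiltonian action of a real finite-dimensional Lie algebra $\g$.
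  Then there is an injective map
  \begin{equation}
    \label{eq:class}
    c_\g\colon \Def(M,\omega)\longrightarrow
    \frac{[\omega-J_0]}{\nu}+\HH^2(M,\g)\formal .
  \end{equation}
  It depends on a choice of base points and their values, but its
  coefficient $c^0$ of $\nu^0$ and the leading term of each difference
  $c_\g(P')-c_\g(P)$ are canonical. If the action preserves a
  connection, the choices can be made so that
  $c_\g=c_\g^{\mathrm{RW}}$.
\end{maintheorem}

The second result shows that this covers new actions and that it cannot
be improved to the bijection \eqref{eq:RW}. A Hamiltonian $G$-manifold
is understood to be connected and to have an equivariant momentum map.

\begin{maintheorem}[The role of the connection]
  \label{main:B}
  For a connected Lie group $G$ the following are equivalent:
  \begin{enumerate}
  \item $G$ is compact.
  \item Every Hamiltonian $G$-manifold with an equivariant star product
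    has an invariant connection.
  \item On every Hamiltonian $G$-manifold with an equivariant star
    product, each element of $\HH^2_\g(M)$ is the class $c^0$ of some
    equivariant star product.
  \end{enumerate}
  If $G$ is not compact, then {\rm(ii)} and {\rm(iii)} both fail for
  one free action on a manifold of dimension $2\dim G+4$.
\end{maintheorem}

In particular, both fail for a complete Hamiltonian flow in dimension
six.

Main Theorem~\ref{main:A} adapts the order-by-order comparison of star
products from \cite{BCG,GR99}. The point is that the intermediate
equivalences need not be invariant: their limit matches the quantum
momentum maps and is invariant for that reason. The larger part of the
work goes into Main Theorem~\ref{main:B}. It rests on the singular
Hamiltonian vector field $V=q^{-2}\partial_p$ on the plane. The Lie
derivative along $V$ of a smooth connection always has a pole, but we
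find a star product whose Lie derivative has none. A gluing
construction turns this into a statement about a group action. After
the deformation of $\dd q\wedge\dd p$ into
$(1+\nu q)\,\dd q\wedge \dd p$, the Hamiltonian of $V$ acquires a
logarithm and no such star product exists. We detect the logarithm by a
Hankel matrix, in the spirit of Kronecker's rationality criterion.

Section~\ref{sec:prelim} fixes the conventions and introduces
$\HH^2(M,\g)$. In Section~\ref{sec:classification} we define relative
classes and prove Main Theorem~\ref{main:A}.
Section~\ref{sec:singular} contains the two key lemmas on the vector
field $V$. In Section~\ref{sec:gluing} we construct the actions without
invariant connection, and in Section~\ref{sec:missing} we find the
class which does not occur.

\section{Preliminaries}
\label{sec:prelim}

Functions and forms are complex-valued. We use the conventions
$\iota_{X_u}\omega=\dd u$ and $\{u,v\}=\omega(X_u,X_v)=X_vu$, so that
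$\{q,p\}=1$ for $\omega=\dd q\wedge\dd p$. The action is given by a Lie
algebra homomorphism $J_0\colon\g\to C^\infty(M,\R)$. We put
$X_\xi=X_{J_0(\xi)}$ and write $\Lie_\xi$ and $\iota_\xi$ for the
corresponding Lie derivative and insertion.

A star product is an associative product
$u\star v=uv+\sum_{k\ge1}\nu^kC_k(u,v)$ on $C^\infty(M)\formal$ whose
cochains $C_k$ are bidifferential operators vanishing on constants,
with $C_1^-=\{\cdot,\cdot\}$. Here $C^-(u,v)=C(u,v)-C(v,u)$. An
equivalence transformation is a series $S=\id+\sum_{k\ge1}\nu^kS_k$ of
differential operators with $S1=1$. The Weyl--Moyal product is denoted
by $\weyl$.

\begin{definition}[Covariant and equivariant pairs]
  A covariant pair $P=(\star,\J)$ consists of a star product and a
  linear map $\J=\sum_{k\ge 0}\nu^kJ_k\colon\g\to C^\infty(M)\formal$,
  starting with the given $J_0$, such that
  \begin{equation}
    \label{eq:cov}
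    [\J(\xi),\J(\eta)]_\star=\nu\,\J([\xi,\eta]).
  \end{equation}
  It is an equivariant star product if in addition
  \begin{equation}
    \label{eq:equi}
    \Lie_\xi=-\tfrac1\nu\ad_\star(\J(\xi))
    \qquad\text{for all }\xi\in\g .
  \end{equation}
\end{definition}

An equivalence transformation $S$ maps $P$ to the covariant pair
$SP=(\star',S\J)$ with $u\star'v=S(S^{-1}u\star S^{-1}v)$. If $P$ and
$SP$ are both equivariant, then \eqref{eq:equi} shows that $S$ commutes
with all $\Lie_\xi$. Hence two equivariant star products are
equivariantly equivalent in the sense of \cite{RW} as soon as $P'=SP$
for some $S$.

We use the following standard facts, see \cite{GR99} or
\cite[Chap.~6]{Waldmann}. A differential Hochschild one-cocycle is a
vector field. A symmetric differential two-cocycle vanishing on
constants is the coboundary of a differential operator vanishing on
constants, and every such coboundary is symmetric. If two star products
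agree modulo $\nu^{k+1}$ with $k\ge1$, then $C'_{k+1}-C_{k+1}$ is a
cocycle and
\begin{equation}
  \label{eq:Omega}
  (C'_{k+1}-C_{k+1})^-(u,v)=-\Omega(X_u,X_v)
\end{equation}
for a unique two-form $\Omega$, which is closed. The same statements
hold for a ring of formal power series in place of $C^\infty(M)$.

A two-cocycle in the Cartan model is a difference $\Omega-j$ of a
closed two-form and a linear map $j\colon\g\to C^\infty(M)$ such that
\begin{equation}
  \label{eq:cartan}
  \iota_\xi\Omega=\dd j(\xi)
  \qquad\text{and}\qquad
  j([\xi,\eta])=-\Lie_\xi j(\eta).
\end{equation}
The group $\HH^2_\g(M)$ consists of these cocycles modulo the elements
$\dd_\g\theta=\dd\theta+\iota_\bullet\theta$ with $\theta$ an
\emph{invariant} one-form. We need a larger group.

\begin{definition}[Relative cohomology]
  A relative cocycle is a difference $\Omega-j$ of a closed two-form
  and a linear map $j\colon\g\to C^\infty(M)$ such that
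  \begin{equation}
    \label{eq:relative}
    \Omega(X_\xi,X_\eta)=-\Lie_\xi j(\eta)+\Lie_\eta j(\xi)-j([\xi,\eta]).
  \end{equation}
  The group $\HH^2(M,\g)$ consists of the relative cocycles modulo the
  elements $\dd_\g\theta$ with $\theta$ an arbitrary one-form.
\end{definition}

Note that $\dd_\g\theta$ satisfies \eqref{eq:relative} because
$[X_\xi,X_\eta]=-X_{[\xi,\eta]}$.

\begin{lemma}
  \label{lem:inject}
  Cartan cocycles are relative cocycles, and the resulting map
  $\HH^2_\g(M)\to\HH^2(M,\g)$ is injective.
\end{lemma}
\begin{proof}
  By \eqref{eq:cartan}, each of $-\Lie_\xi j(\eta)$, $\Lie_\eta j(\xi)$
  and $j([\xi,\eta])$ equals $\Omega(X_\xi,X_\eta)$. This gives
  \eqref{eq:relative}. If $\dd_\g\theta$ satisfies \eqref{eq:cartan},
  then $\Lie_\xi\theta=\iota_\xi\dd\theta+\dd\iota_\xi\theta=0$.
\end{proof}

Finally, we recall the case of an invariant connection, which may be
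taken torsion-free and symplectic. Each series
$\Omega=\sum_{k\ge1}\nu^k\Omega_k$ of closed two-forms gives a Fedosov
star product $\star_\Omega$. It has $C_1=\frac12\{\cdot,\cdot\}$ and
$C_2^-(u,v)=-\Omega_1(X_u,X_v)$. If $\Omega'\equiv\Omega$ modulo
$\nu^k$, then $\star_{\Omega'}$ and $\star_\Omega$ agree modulo
$\nu^{k+1}$, and the form in \eqref{eq:Omega} is $\Omega'_k-\Omega_k$,
see \cite{BCG} and \cite[Sect.~6.4]{Waldmann}.

\begin{theorem}[M\"uller-Bahns, Neumaier \cite{MN}; Reichert, Waldmann \cite{RW}]
  \label{thm:RW}
  For an invariant symplectic connection, $(\star_\Omega,\J)$ is an
  equivariant star product if and only if $\omega+\Omega-\J$ is a
  series of Cartan cocycles. Every equivariant star product is
  equivalent to one of these, and
  $c^{\mathrm{RW}}_\g(\star_\Omega,\J)=\frac1\nu[\omega+\Omega-\J]$
  defines the bijection \eqref{eq:RW}.
\end{theorem}

\section{Classification}
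\label{sec:classification}

From now on no connection is assumed. Let $k\ge1$. We say that two
covariant pairs $P$ and $P'$ \emph{agree to order $k$} if
$\star\equiv\star'$ modulo $\nu^{k+1}$ and $\J\equiv\J'$ modulo
$\nu^k$. With $\Omega$ as in \eqref{eq:Omega} we then put
\[
  z_k(P',P)=\Omega-(J'_k-J_k).
\]
Clearly $z_k(P'',P')+z_k(P',P)=z_k(P'',P)$, and
$z_k(SP',SP)=z_k(P',P)$ for every equivalence transformation $S$.

\begin{lemma}
  \label{lem:step}
  Let $P$ and $P'$ be covariant pairs which agree to order $k$.
  \begin{enumerate}
  \item $z_k(P',P)$ is a relative cocycle.
  \item If $S=\id+\nu^kY+O(\nu^{k+1})$ with a vector field $Y$, then
    $SP$ and $P$ agree to order $k$ and
    $z_k(SP,P)=\dd_\g(\iota_Y\omega)$.
  \item If $[z_k(P',P)]=0$, there is an $S=\id+O(\nu^k)$ such that
    $SP'$ and $P$ agree to order $k+1$. If $z_k(P',P)=0$, one can take
    $S=\id+O(\nu^{k+1})$.
  \end{enumerate}
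\end{lemma}
\begin{proof}
  Put $j=J'_k-J_k$. Subtracting the coefficients of $\nu^{k+1}$ in
  \eqref{eq:cov} for the two pairs gives
  \[
    \{j(\xi),J_0(\eta)\}+\{J_0(\xi),j(\eta)\}-\Omega(X_\xi,X_\eta)
    =j([\xi,\eta]),
  \]
  which is \eqref{eq:relative}.

  For (ii), write $S=\exp(\nu^kY)\circ(\id+O(\nu^{k+1}))$. The second
  factor changes $C_{k+1}$ by a coboundary and does not contribute to
  $z_k$. The first factor preserves the pointwise product. It changes
  $J_k(\xi)$ by $YJ_0(\xi)=-\iota_\xi\iota_Y\omega$, and it changes
  $C^-_{k+1}(u,v)$ by
  \[
    Y\{u,v\}-\{Yu,v\}-\{u,Yv\}=-(\dd\iota_Y\omega)(X_u,X_v).
  \]

  For (iii), we first use (ii) to arrange $z_k(P',P)=0$. Then
  $J'_k=J_k$, and $C'_{k+1}-C_{k+1}$ is a symmetric cocycle. It is
  removed by a transformation $\id+\nu^{k+1}S_{k+1}$.
\end{proof}

The next lemma is where equivariance enters.

\begin{lemma}
  \label{lem:self}
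  Let $P$ be equivariant. If $SP$ and $P$ agree to order $k$, then
  $[z_k(SP,P)]=0$.
\end{lemma}
\begin{proof}
  Write $S=\id+\nu^mY+O(\nu^{m+1})$ with $1\le m\le k$. Since $C_m$ is
  unchanged, $Y$ is a Hochschild cocycle and hence a vector field. If
  $m=k$, Lemma~\ref{lem:step}~(ii) gives the claim.

  If $m<k$, the same lemma gives $\dd_\g\theta=z_m(SP,P)=0$ for
  $\theta=\iota_Y\omega$. Thus $\theta$ is closed and its local
  primitives $h$ satisfy $\Lie_\xi h=0$. By \eqref{eq:equi} they
  $\star$-commute with all $\J(\xi)$. The local operators
  $\exp(-\nu^{m-1}\ad_\star h)$ therefore glue to an equivalence
  transformation $A=\id+\nu^mY+O(\nu^{m+1})$ with $AP=P$. Replacing $S$
  by $SA^{-1}$ leaves $SP$ unchanged and increases $m$. After finitely
  many steps we reach $m=k$.
\end{proof}

\begin{definition}[Relative classes]
  For equivariant star products write $P'\sim_kP$ if $SP'$ and $P$
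  agree to order $k$ for some equivalence transformation $S$, which
  need not be invariant. In this case put
  \[
    c_k(P',P)=[z_k(SP',P)]\in\HH^2(M,\g).
  \]
\end{definition}

For two choices $S$ and $\tilde S$ the cocycles differ by
$z_k(\tilde S^{-1}SP',P')$, so $c_k$ is well defined by
Lemma~\ref{lem:self}. It is additive and depends only on the
equivalence classes of $P$ and $P'$. Each $\sim_k$ is an equivalence
relation.

\begin{proposition}
  \label{prop:complete}
  Let $P$ and $P'$ be equivariant star products. Then $P'\sim_1P$. If
  $P'\sim_kP$, then $P'\sim_{k+1}P$ holds if and only if $c_k(P',P)=0$.
  If $P'\sim_kP$ for all $k$, then $P$ and $P'$ are equivariantly
  equivalent.
\end{proposition}
\begin{proof}
  The first claim holds because $C'_1-C_1$ is a symmetric cocycle. The
  second follows from Lemma~\ref{lem:step}~(iii) and the fact that
  $c_k$ is well defined.

  Suppose that all $c_k(P',P)$ vanish and that $S^{(k)}P'$ agrees with
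  $P$ to order $k$. We may compute $c_k$ with this $S^{(k)}$, so
  Lemma~\ref{lem:step}~(iii) gives an $S^{(k+1)}\equiv S^{(k)}$ modulo
  $\nu^k$ for the next order. The $\nu$-adic limit $S$ satisfies
  $SP'=P$. It is invariant by \eqref{eq:equi}.
\end{proof}

In the first order there is also an absolute class. For a covariant
pair $P$, let $P^\op$ be obtained by reversing the order of the factors
and replacing $\nu$ by $-\nu$. It is again covariant, and it is
equivariant if $P$ is. For equivariant $P$ we define
\begin{equation}
  c^0(P)=\tfrac12\,c_1(P,P^\op)\in\HH^2(M,\g).
\end{equation}
To compute this class, choose $S$ such that $SP=(\star',\J')$ has
$C_1'=\frac12\{\cdot,\cdot\}$. Then $SP$ and $(SP)^\op$ agree to order
one, and $(SP)^\op$ is equivalent to $P^\op$. Hence
\begin{equation}
  \label{eq:c0}
  c^0(P)=[\Omega'-J_1'],
  \qquad\text{where}\qquad
  (C_2')^-(u,v)=-\Omega'(X_u,X_v).
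\end{equation}
In particular, $c_1(P',P)=c^0(P')-c^0(P)$.

\begin{proof}[Proof of Main Theorem~\ref{main:A}]
  Put $\gamma_1=c^0$. For each $k\ge2$ and each class of $\sim_k$,
  choose a base point $B$ in it and a value
  $\gamma_k(B)\in\HH^2(M,\g)$. For $P\sim_kB$ set
  $\gamma_k(P)=\gamma_k(B)+c_k(P,B)$, and define
  \[
    c_\g(P)=\frac{[\omega-J_0]}{\nu}+\sum_{k\ge1}\nu^{k-1}\gamma_k(P).
  \]
  Let $P$ and $P'$ be inequivalent. By Proposition~\ref{prop:complete}
  there is a largest $k$ with $P'\sim_kP$, and $c_k(P',P)\neq0$. By
  construction
  \begin{equation}
    \label{eq:leading}
    c_\g(P')-c_\g(P)=\nu^{k-1}c_k(P',P)+O(\nu^k).
  \end{equation}
  So $c_\g$ is injective and the leading term is canonical.

  Suppose now that there is an invariant connection, and that the
  classes $c_\g^{\mathrm{RW}}$ of $P$ and $P'$ first differ in order
  $\nu^{k-1}$. By Theorem~\ref{thm:RW} we may assume that $P$ and $P'$
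  are Fedosov pairs whose cocycles $\omega+\Omega-\J$ agree modulo
  $\nu^k$. Then $P$ and $P'$ agree to order $k$, and
  $z_k(P',P)=(\Omega'_k-J'_k)-(\Omega_k-J_k)$. Its class is non-zero by
  Lemma~\ref{lem:inject}. Thus $c_\g^{\mathrm{RW}}$ also satisfies
  \eqref{eq:leading}, and its coefficient of $\nu^0$ is $c^0$ by
  \eqref{eq:c0}. Taking for $\gamma_k(B)$ the coefficient of
  $\nu^{k-1}$ in $c_\g^{\mathrm{RW}}(B)$ gives
  $c_\g=c_\g^{\mathrm{RW}}$.
\end{proof}

To exclude a value of $c^0$ we will use the following normal form.

\begin{lemma}
  \label{lem:normal}
  Let $\Omega-j$ be a Cartan cocycle. If $c^0(P)=[\Omega-j]$ for some
  equivariant $P$, then there is an invariant star product with
  $C_1=\frac12\{\cdot,\cdot\}$ and $C_2^-(u,v)=-\Omega(X_u,X_v)$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:step}~(ii) we can choose $S$ in \eqref{eq:c0} such
  that $\Omega'=\Omega$ and $J_1'=j$. The coefficient of $\nu$ in
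  $S\Lie_\xi S^{-1}=-\frac1\nu\ad_{\star'}(\J'(\xi))$ gives
  \[
    [S_1,\Lie_\xi]u=\Omega(X_\xi,X_u)-\{j(\xi),u\}
    =(\iota_\xi\Omega-\dd j(\xi))(X_u)=0 .
  \]
  Hence the star product of $(\id+\nu S_1)P$ is invariant. It differs
  from $\star'$ by a transformation $\id+O(\nu^2)$, which changes
  neither $C_1$ nor $C_2^-$.
\end{proof}

\section{A Singular Symmetry}
\label{sec:singular}

Consider $\R^2$ with the form $\dd q\wedge\dd p$. On the half plane
$q>0$, the Hamiltonian vector field of $1/q$ and its flow are
\[
  V=q^{-2}\partial_p
  \qquad\text{and}\qquad
  \varphi_s(q,p)=(q,p+sq^{-2}).
\]
The first key lemma gives a star product which is preserved by this
flow up to a correction. To first order in $s$, the correction is
smooth across $q=0$. We abbreviate $a=\frac\nu2\partial_p$.

\begin{lemma}
  \label{lem:plane}
  There are a star product $\star_0$ on $\R^2$ and equivalence
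  transformations $K_s$, $s\in\R$, on the half plane $q>0$ with the
  following properties:
  \begin{enumerate}
  \item $\star_0$ is invariant under $(q,p)\mapsto(q/r,rp)$ for all
    $r>0$.
  \item $K_s\circ\varphi_s^*$ is an automorphism of $\star_0$ on $q>0$.
  \item $K_s=\id+sR+s^2E_s$, where in each order of $\nu$ the operator
    $R$ has coefficients in $\R[q]$ and $E_s$ has coefficients in
    $\R[s,q,q^{-1}]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If a polynomial $\pi$ vanishes at $0,1,\dots,m-1$, then the operator
  $q^{-m}\pi(q\partial_q)$ has polynomial coefficients, because
  $\prod_{i=0}^{m-1}(q\partial_q-i)=q^m\partial_q^m$. Put $\pi_0=1$.
  For $k\ge1$, choose recursively a real polynomial $\pi_k$ with the
  values
  \begin{equation}
    \label{eq:interpol}
    \pi_k(i)=
    \begin{cases}
      1 & \text{for } i=-2,-1,\\
      0 & \text{for } i=0,1,\dots,2k-1,\\
      -\sum_{l<k}\pi_l(i) & \text{for } i=2k,2k+1.
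    \end{cases}
  \end{equation}
  Then
  \[
    U=\sum_{k\ge0}a^{2k}q^{-2k}\pi_k(q\partial_q)
  \]
  is an equivalence transformation on all of $\R^2$, and it commutes
  with the scalings in (i). We define $u\star_0v=U^{-1}(Uu\weyl Uv)$,
  so that (i) holds.

  For a function $f$ of $q$ alone one has $f\weyl u=f(q+a)u$ and
  $u\weyl f=f(q-a)u$. Therefore
  \[
    A=-\tfrac1\nu\ad_{\weyl}(1/q)=\sum_{k\ge0}a^{2k}q^{-2k-2}\partial_p
  \]
  is a derivation of $\weyl$ on $q>0$. Using
  $q\partial_q\circ q^{-2}=q^{-2}(q\partial_q-2)$ we find
  \[
    AU-UV=\sum_{k\ge1}a^{2k}q^{-2k-2}\kappa_k(q\partial_q)\,\partial_p,
    \qquad
    \kappa_k(x)=\sum_{l\le k}\pi_l(x)-\pi_k(x-2).
  \]
  We claim that $\kappa_k$ vanishes at $0,\dots,2k+1$. For $i=0,1$ we
  have $\kappa_k(i)=1-1=0$. For $2\le i\le 2k+1$ put
  $m=\lfloor i/2\rfloor$. By \eqref{eq:interpol} we have
  $\pi_k(i-2)=0$, $\pi_l(i)=0$ for $l>m$, and
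  $\sum_{l\le m}\pi_l(i)=0$. This proves the claim. Consequently
  \[
    R=U^{-1}AU-V=U^{-1}(AU-UV)
  \]
  has coefficients in $\R[q]$ in each order of $\nu$.

  The operators $A$ and $V$ commute, and $A-V=O(\nu^2)$. Hence
  $\Phi_s=\exp(s(A-V))\varphi_s^*$ is a one-parameter group with
  generator $A$, and so it consists of automorphisms of $\weyl$. Define
  $K_s$ by $K_s\varphi_s^*=U^{-1}\Phi_sU$. Then (ii) holds, and
  \[
    K_s=U^{-1}\exp(s(A-V))\,\varphi_s^*U\varphi_{-s}^* .
  \]
  Conjugation by $\varphi_s^*$ fixes $q$ and $\partial_p$ and replaces
  $\partial_q$ by $\partial_q+2sq^{-3}\partial_p$. So $K_s$ is an
  equivalence transformation with coefficients in $\R[s,q,q^{-1}]$ in
  each order. Finally, $K_0=\id$ and $\partial_sK_s|_{s=0}=R$, which
  gives (iii).
\end{proof}

The second key lemma shows that a first order change of the symplectic
form rules out such a star product. We state it for
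$\OO=\CC[[q,p,y]]$, where $y$ stands for finitely many further pairs of
Darboux coordinates.

\begin{lemma}
  \label{lem:hankel}
  Let $\star$ be a star product on $\OO$ with
  \begin{equation}
    \label{eq:badform}
    C_1=\tfrac12\{\cdot,\cdot\}
    \qquad\text{and}\qquad
    C_2^-(u,v)=-q\,(\dd q\wedge\dd p)(X_u,X_v).
  \end{equation}
  Then for some $k$ the bidifferential operator $\Lie_VC_k$ has a pole
  at $q=0$.
\end{lemma}
\begin{proof}
  Assume that there are no poles. Let $\QQ=\OO[q^{-1}]/\OO$ be the
  space of polar parts. Differential operators with coefficients in
  $\OO$ act on $\QQ$, and every star product on $\OO$ makes
  $\QQ\formal$ a bimodule. The assumption says that the map
  $\bar V\colon\OO\formal\to\QQ\formal$ induced by $V$ is a derivation
  for $\star$.

  The vector field $Y=-\frac12q^2\partial_q$ satisfies
  $\dd\iota_Y\omega=-q\,\dd q\wedge\dd p$. Lemma~\ref{lem:step} for
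  $\g=0$ and the formal Poincar\'e lemma give an equivalence
  $S=\id+\nu Y+O(\nu^2)$ from $\star$ to $\weyl$. Then
  $H=S\bar VS^{-1}$ is a derivation for $\weyl$. Since
  $[Y,V]=q^{-1}\partial_p$, we have
  \begin{equation}
    \label{eq:Hlow}
    H=(q^{-2}+\nu q^{-1})\partial_p+O(\nu^2).
  \end{equation}

  \emph{Step 1: the leading part of $H$.} Let $\ell$ be a linear form.
  Left and right $\weyl$-multiplication by $\ell$ are $\ell\pm b$,
  where $b=\frac\nu2\{\ell,\cdot\}$ commutes with $\ell$. Hence
  \[
    H(\ell^n)=\sum_{i=0}^{n-1}(\ell+b)^i(\ell-b)^{n-1-i}H(\ell)
    =\sum_{k\ge0}\binom{n}{2k+1}\ell^{n-2k-1}b^{2k}H(\ell).
  \]
  A differential operator is determined by its values on powers of
  linear forms. So $H$ is the sum over $k\geq 0$ of the homogeneous
  operators of order $2k+1$ with symbols
  $\ell\mapsto b^{2k}H(\ell)/(2k+1)!$. Inserting \eqref{eq:Hlow} gives
  \begin{equation}
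    \label{eq:Hlead}
    H=\sum_{k\ge0}a^{2k}\Bigl(q^{-2k-2}+\frac{\nu}{2k+1}\,q^{-2k-1}\Bigr)
    \partial_p+H',
  \end{equation}
  where the coefficient of $\nu^m$ in $H'$ has order at most $m-1$.

  \emph{Step 2: a rank condition.} Let $\OO_0=\CC[[p,y]]$. For
  $u\in\OO_0$ and $i,j\ge0$, let $H_{ij}u$ be the coefficient of
  $q^{-i-1}$ in $H(q^ju)$. Each $H_{ij}$ is a series of differential
  operators on $\OO_0$. We regard it as an element of
  $\mathcal{A}\formal$. Here $\mathcal{A}$ is the ring of formal
  pseudodifferential operators $\sum_{l\le l_0}b_l\partial_p^l$, where
  the $b_l$ are differential operators in $y$ with coefficients in
  $\OO_0$. Put
  \[
    N=(\partial_p^{-1}H_{ij})_{0\le i,j\le2}.
  \]
  The only non-zero entries of $\bar V$ are
  $\bar V_{01}=\bar V_{10}=\partial_p$. Thus $H=S\bar VS^{-1}$ shows
  that $N$ is the product of a $3\times2$ and a $2\times3$ matrix.
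  Since $S\equiv\id$ modulo $\nu$, the $2\times2$ blocks with indices
  $0,1$ of both factors are invertible. It follows that the Schur
  complement vanishes:
  \begin{equation}
    \label{eq:schur}
    N_{22}-
    \begin{pmatrix}N_{20}&N_{21}\end{pmatrix}
    \begin{pmatrix}N_{00}&N_{01}\\N_{10}&N_{11}\end{pmatrix}^{-1}
    \begin{pmatrix}N_{02}\\N_{12}\end{pmatrix}=0 .
  \end{equation}

  \emph{Step 3: the contradiction.} Let
  $\mathcal{F}^i\subseteq\mathcal{A}\formal$ consist of the series
  whose coefficient of $\nu^m$ has degree at most $m-i$ in $\partial_p$
  for all $m$. Then
  $\mathcal{F}^i\mathcal{F}^j\subseteq\mathcal{F}^{i+j}$,
  $a\in\mathcal{F}^0$ and $\nu\in\mathcal{F}^1$. By \eqref{eq:Hlead},
  the entries of $N$ lie in $\mathcal{F}^0$ and
  \[
    N\equiv
    \begin{pmatrix}
      \nu & 1 & \frac13\nu a^2\\[2pt]
      1 & \frac13\nu a^2 & a^2\\[2pt]
      \frac13\nu a^2 & a^2 & \frac15\nu a^4
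    \end{pmatrix}
    \pmod{\mathcal{F}^2}.
  \]
  By the geometric series, the inverse in \eqref{eq:schur} has entries
  in $\mathcal{F}^0$ and is congruent to
  $\bigl(\begin{smallmatrix}-\nu a^2/3&1\\1&-\nu\end{smallmatrix}\bigr)$.
  So the left-hand side of \eqref{eq:schur} is congruent to
  \[
    \Bigl(\frac15-\frac23+1\Bigr)\nu a^4=\frac{1}{30}\,\nu^5\partial_p^4 .
  \]
  This element does not lie in $\mathcal{F}^2$, a contradiction.
\end{proof}

\section{Gluing Construction}
\label{sec:gluing}

We now glue two manifolds along infinitely many pairs of thin strips.
The two gluing maps of a pair use $\varphi_s$ for two very close values
of $s$. An invariant smooth object must then have bounded difference
quotients in $s$, and in the limit these detect its Lie derivative
along $V$.

For $n\ge1$ we use the three scales
\[
  r_n=10^{-n},\qquad
  \varepsilon_n=\exp(-1/r_n),\qquad
  \delta_n=\exp(-1/\varepsilon_n).
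\]
An \emph{index} is a pair $\alpha=(n,s)$ with
$s\in\{\varepsilon_n,2\varepsilon_n\}$. For a given index we write
$r=r_n+s$. Consider the open subsets
\[
  L=\{(q,p,t,\tau): |\tau|<1\},
  \qquad
  L'=\{(q',p',t',\tau'): 1<q'<2,\ |t'|<1\}
\]
of $\R^4$, with the forms $\dd q\wedge\dd p+\dd t\wedge\dd\tau$ and its
primed copy. The sets
\[
  D_\alpha=\{r<q<2r,\ |t-s|<\delta_n\}\subseteq L
\]
are pairwise disjoint, and so are the sets
$D'_\alpha=\{|\tau'-r|<\delta_n\}\subseteq L'$. They are related by the
symplectomorphisms
\begin{equation}
  \label{eq:psi}
  \psi_\alpha\colon D_\alpha\to D'_\alpha,\qquad
  \psi_\alpha(q,p,t,\tau)=
  \Bigl(\frac qr,\ r(p+sq^{-2}),\ \frac{t-s}{\delta_n},\ r+\delta_n\tau\Bigr).
\end{equation}

Let $G$ be connected and non-compact. Choose a compact symmetric
neighbourhood $\mathcal{K}$ of the identity and elements
$g_n\in\mathcal{K}^n\setminus\mathcal{K}^{n-1}$. The sequence $g_n$
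leaves every compact set, and $\|\Ad_{g_n}^{\pm1}\|$ is bounded by a
fixed power of $1/r_n$. The group acts on $T^*G$ by the cotangent lifts
of left and right translations. We define
\begin{equation}
  \label{eq:M}
  M=\bigl((L\times T^*G)\sqcup(L'\times T^*G)\bigr)\big/\sim,
  \qquad
  (x,z)\sim(\psi_\alpha(x),zg_n)\quad\text{for }x\in D_\alpha .
\end{equation}

\begin{lemma}
  \label{lem:manifold}
  $M$ is a connected symplectic manifold of dimension $2\dim G+4$. Left
  translation defines a free Hamiltonian action of $G$ on $M$.
\end{lemma}
\begin{proof}
  To see that $M$ is Hausdorff we check that the graph of the gluing
  map is closed. Suppose that $(x_i,z_i)$ and
  $(\psi_{\alpha_i}(x_i),z_ig_{n_i})$ converge in their respective
  pieces. Then the $n_i$ are bounded, so we may assume that
  $\alpha_i=\alpha$ is constant. The two limits satisfy $q=rq'$ and
  $t=s+\delta_nt'$ with $1<q'<2$ and $|t'|<1$. Thus
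  $\lim x_i\in D_\alpha$, as required.

  The gluing maps are symplectic and commute with left translations.
  They also preserve the canonical momentum map $J_0$ of the left
  action on $T^*G$. This gives the remaining claims.
\end{proof}

We fix smooth cutoff functions $\chi$ and $\rho$ on $\R$. The function
$\chi$ equals $1$ on $[1,3]$ and has support in $(\frac12,4)$, while
$\rho$ equals $1$ on $[-\frac14,\frac14]$ and has support in
$(-\frac12,\frac12)$. Below we sum series of smooth functions over $n$
or $\alpha$. On compact sets, each derivative of the terms will be
$O(\varepsilon_nr_n^{-N})$ or $O(\delta_n\varepsilon_n^{-N})$, with $N$
depending on the derivative. Such series converge in $C^\infty$.

\begin{proposition}
  \label{prop:exist}
  $M$ has an equivariant star product, with quantum momentum map $J_0$.
\end{proposition}
\begin{proof}
  Let $*$ be the tensor product of $\star_0$ in the first two
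  coordinates and $\weyl$ in the last two, both on $L$ and on $L'$. The
  map $\psi_\alpha$ is $\varphi_s$ followed by an affine map which
  preserves $*$. By Lemma~\ref{lem:plane}, $K_s\psi_\alpha^*$ is
  therefore an isomorphism for $*$. We absorb the corrections $K_s$
  into equivalence transformations $T$ on $L$ and $T'$ on $L'$.

  Let $\Lambda_n(t)$ be the affine function of $t$ with
  $\Lambda_n(s)=K_s$ for $s=\varepsilon_n$ and $s=2\varepsilon_n$, and
  let $\dot\Lambda_n$ be its slope. By Lemma~\ref{lem:plane}~(iii),
  \begin{equation}
    \label{eq:error}
    \Lambda_n(t)-\id-tR=\varepsilon_n^2E_{\varepsilon_n}
    +\varepsilon_n(t-\varepsilon_n)
    (4E_{2\varepsilon_n}-E_{\varepsilon_n}).
  \end{equation}
  Regarding $t$ as the coordinate on $L$, we put
  \[
    T=\id+tR+\sum_{n}\chi(q/r_n)\bigl(\Lambda_n(t)-\id-tR\bigr).
  \]
  The operator $R$ is smooth on all of $L$. In each order of $\nu$ the
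  summands have bounded differential order, and by \eqref{eq:error}
  each derivative of their coefficients is $O(\varepsilon_nr_n^{-N})$
  on compact sets. So $T$ is an equivalence transformation on $L$. On
  $D_\alpha$ it equals $K_s+(t-s)\dot\Lambda_n$.

  Next, let $B_\alpha$ be the operator $K_s^{-1}\dot\Lambda_n$ written
  in the coordinates $q'=q/r$ and $p'=r(p+sq^{-2})$. In each order of
  $\nu$ it has bounded differential order. Its coefficients are Laurent
  polynomials in $q'$ of bounded degree and of size $O(r_n^{-N})$.
  Hence
  \[
    T'=\id+\sum_\alpha\delta_n\,
    \rho\Bigl(\frac{\tau'-r}{\varepsilon_n}\Bigr)\,t'B_\alpha
  \]
  is an equivalence transformation on $L'$, since each derivative of
  the coefficients of the summands is $O(\delta_n\varepsilon_n^{-N})$.
  On $D'_\alpha$ only the summand with index $\alpha$ contributes, and
  $\psi_\alpha^*(\delta_nt')=t-s$. Therefore
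  \[
    \psi_\alpha^*T'=\bigl(\id+(t-s)K_s^{-1}\dot\Lambda_n\bigr)\psi_\alpha^*
    =K_s^{-1}T\psi_\alpha^* .
  \]
  Thus $\psi_\alpha^*=T^{-1}(K_s\psi_\alpha^*)T'$ intertwines the star
  products $T'^{-1}(T'u*T'v)$ on $L'$ and $T^{-1}(Tu*Tv)$ on $L$.

  The bi-invariant torsion-free connection on $G$ induces a symplectic
  connection on $T^*G$ which is invariant under left and right
  translations. Its Fedosov star product for $\Omega=0$ has the same
  invariance. By Theorem~\ref{thm:RW}, $J_0$ is a quantum momentum map
  for the left action. The tensor products of this star product with
  those on $L$ and $L'$ are compatible with the gluing \eqref{eq:M},
  and they define the required star product on $M$.
\end{proof}

\begin{proposition}
  \label{prop:noconn}
  The action on $M$ preserves no linear connection.
\end{proposition}
\begin{proof}
  Suppose that $\nabla$ is invariant. Consider its Christoffel symbols
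  with all indices in $\{q,p\}$ on the first piece, and
  $\gamma=\dd p'(\nabla_{\partial_{q'}}\partial_{q'})$ on the second.
  These functions are $G$-invariant. Restricted to the zero section of
  $T^*G$, they become smooth functions on $L$ and $L'$. On $D_\alpha$
  we have
  \[
    \partial_{q'}=r(\partial_q+2sq^{-3}\partial_p)
    \qquad\text{and}\qquad
    \dd p'=r(\dd p-2sq^{-3}\dd q).
  \]
  Uniformly on compact subsets of $L$, this gives
  \[
    \gamma\circ\psi_\alpha
    =r^3\bigl(-6sq^{-4}+\Gamma^p_{qq}+O(sq^{-3})\bigr).
  \]
  Evaluating at $x_\alpha=(\frac32r,-\frac49sr^{-2},s,0)$ we obtain
  \[
    \gamma(\tfrac32,0,0,r)=-\frac{32}{27}\,\frac sr
    +r^3\,\Gamma^p_{qq}(x_\alpha)+O(\varepsilon_n).
  \]
  Now subtract the two identities with the same $n$. The two values of
  $r$ differ by $\varepsilon_n$. The two points $x_\alpha$ tend to the
  origin and have distance $O(\varepsilon_nr_n^{-2})$. So the terms
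  with $\gamma$ and $\Gamma^p_{qq}$ change by $O(\varepsilon_n)$. But
  the change of $s/r$ is asymptotic to $\varepsilon_n/r_n$. This is a
  contradiction for large $n$.
\end{proof}

\section{A Missing Class}
\label{sec:missing}

It remains to find an element of $\HH^2_\g(M)$ which is not a value of
$c^0$. Put $\theta_0=\frac12q^2\dd p$ on $L$ and
$\theta'=\frac12\tau'q'^2\dd p'$ on $L'$. From \eqref{eq:psi} we get
\[
  \psi_\alpha^*\theta'=\Bigl(1+\frac{\delta_n\tau}{r}\Bigr)
  \Bigl(\theta_0-s\,\frac{\dd q}{q}\Bigr).
\]
The series
\[
  \theta=\theta_0+\sum_\alpha\chi(q/r_n)\,
  \rho\Bigl(\frac{t-s}{\varepsilon_n}\Bigr)\frac{\delta_n\tau}{r}
  \Bigl(\theta_0-s\,\frac{\dd q}{q}\Bigr)
\]
converges to a smooth one-form on $L$. On $D_\alpha$ the difference
$\theta-\psi_\alpha^*\theta'=s\,\dd q/q$ is closed. Hence $\dd\theta$
and $\dd\theta'$ glue to a closed two-form $\Omega$ on $M$. It
satisfies $\iota_\xi\Omega=0$, so it is a Cartan cocycle with $j=0$.
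Every summand in $\theta$ vanishes near $q=0$. Therefore the Taylor
series of $\Omega$ at the origin of $L$ is $q\,\dd q\wedge\dd p$.

\begin{proposition}
  \label{prop:missing}
  No equivariant star product $P$ on $M$ has $c^0(P)=[\Omega]$.
\end{proposition}
\begin{proof}
  Otherwise Lemma~\ref{lem:normal} gives a $G$-invariant star product
  $\star$ with $C_1=\frac12\{\cdot,\cdot\}$ and
  $C_2^-(u,v)=-\Omega(X_u,X_v)$. From its Taylor series we will extract
  a formal star product which contradicts Lemma~\ref{lem:hankel}.

  \emph{Step 1: the gluing identity.} Let $z$ denote the cotangent
  coordinates of an exponential chart of $G$. By invariance, the map
  $(x,z)\mapsto(\psi_\alpha(x),g_n^{-1}zg_n)$ intertwines the
  restrictions of $\star$ to the two pieces. Near $z=0$ this map is
  $\sigma_\alpha\circ\beta_s$, where $\beta_s$ is the flow of
  $Z=V-\partial_t$ and
  \[
    \sigma_\alpha(q,p,t,\tau,z)
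    =(q/r,\ rp,\ t/\delta_n,\ r+\delta_n\tau,\ \lambda_nz).
  \]
  Here $\lambda_n$ is linear, and $\|\lambda_n^{\pm1}\|$ is bounded by
  a power of $1/r_n$. Fix $k$ and let $C$ and $C'$ be the restrictions
  of $C_k$ to the two pieces. Then
  \begin{equation}
    \label{eq:glueC}
    \beta_{-s}^*C=\sigma_\alpha^*C'
  \end{equation}
  near the points $(q,0,0,0,0)$ with $r<q<2r$.

  Expand the coefficients of $C$ in Taylor series in $p,t,\tau,z$
  around zero. The \emph{type} $\mm$ of a term records the powers of
  $p,t,\tau$ and the numbers of derivatives
  $\partial_q,\partial_p,\partial_t,\partial_\tau$ on each argument. It
  also records the total degree in $z$ and the total number of
  $z$-derivatives on each argument. The coefficients of the terms of
  type $\mm$ form a smooth function $C_\mm(q)$ with values in a
  finite-dimensional vector space. In the same way we define
  $C'_\mm(q',\tau')$ by expanding around $(q',0,0,\tau',0)$. Give $t$
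  and $\partial_\tau$ the weight $1$, give $\tau$ and $\partial_t$ the
  weight $-1$, and give everything else the weight $0$. Let $w$ be the
  weight of $\mm$. Then \eqref{eq:glueC} reads
  \[
    (\beta_{-s}^*C)_\mm(q)=\delta_n^{-w}\,r^{d}\,\lambda_{n,\mm}\,
    C'_\mm(q/r,r).
  \]
  Here $\lambda_{n,\mm}$ is the invertible matrix induced by
  $\lambda_n$. It satisfies $\|\lambda_{n,\mm}^{\pm1}\|=O(r_n^{-N})$,
  and the integers $d$ and $N\geq 0$ depend only on $\mm$.

  Put $F=(\Lie_ZC)_\mm$, which is a smooth function divided by a power
  of $q$. For $m\ge0$ put
  $h_m(x)=x^{d-m}(\partial_{q'}^mC'_\mm)(\frac32,x)$. We differentiate
  the last identity $m$ times in $q$, evaluate at $q=\frac32r$, and
  apply Taylor's formula in $s$ to $\beta_{-s}^*C$. This gives
  \begin{equation}
    \label{eq:taylor}
    C_\mm^{(m)}(\tfrac32r)-sF^{(m)}(\tfrac32r)
    =\delta_n^{-w}\lambda_{n,\mm}h_m(r)+O(\varepsilon_n^2r_n^{-N_m})
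  \end{equation}
  for some $N_m$. Indeed, the coefficients of
  $\partial_s^2\beta_{-s}^*C$ and their derivatives are polynomials in
  $s$, in $q^{-1}$, and in derivatives of the coefficients of $C$ at
  the points $(q,-sq^{-2},s,0,0)$. For $0\le s\le2\varepsilon_n$ and
  $r_n\le q\le 3r_n$ these points stay in a fixed compact set.

  \emph{Step 2: negative weight.} If $w<0$, then \eqref{eq:taylor}
  shows that $C_\mm^{(m)}(\frac32r)\to0$ as $n\to\infty$. Hence
  $C_\mm^{(m)}(0)=0$ for all $m$. So the Taylor series $\hat C_k$ of
  $C$ at the origin has no terms of negative weight.

  \emph{Step 3: weight zero.} If $w=0$, then \eqref{eq:taylor} gives
  $h_m(r)=O(r^{-N})$ along a sequence $r\to0$. Since $h_m$ is a smooth
  function times an integer power of $x$, its pole at zero has order at
  most $N$. Thus $h_m'(x)=O(x^{-N-1})$. Now subtract the two identities
  \eqref{eq:taylor} with the same $n$ and divide by $\varepsilon_n$.
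  The first term on the left contributes $O(1)$, and the second
  contributes $-F^{(m)}(\frac32r_n)+o(1)$. We obtain
  \[
    F^{(m)}(\tfrac32r_n)=O(r_n^{-2N-1})\qquad\text{for every }m\ge0,
  \]
  with $N$ independent of $m$. If $F$ had a pole at $q=0$, then
  $F^{(m)}$ would have a pole of order greater than $m$. This is
  impossible for $m\ge2N+1$. So $F$ has no pole.

  \emph{Step 4: the formal star product.} Write $\hat C_k^{[w]}$ for
  the part of weight $w$ of $\hat C_k$. By Step~2, the weight zero part
  of the associativity equations involves only the $\hat C_k^{[0]}$.
  These operators therefore define a star product on
  $\CC[[q,p,t,\tau,z]]$. It satisfies \eqref{eq:badform}, because the
  Poisson bracket and the Taylor series of $\Omega$ have weight zero.
  By Step~3,
  \[
    (\Lie_Z\hat C_k)^{[0]}
    =\Lie_V\hat C_k^{[0]}-\Lie_{\partial_t}\hat C_k^{[1]}
  \]
  has no pole. The last term has none either. Hence
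  $\Lie_V\hat C_k^{[0]}$ has no pole for any $k$, which contradicts
  Lemma~\ref{lem:hankel}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:B}]
  If $G$ is compact, averaging gives an invariant connection, so (ii)
  holds. Statement (iii) then follows from Theorem~\ref{thm:RW} and
  \eqref{eq:c0}. If $G$ is not compact, the manifold \eqref{eq:M} is a
  free Hamiltonian $G$-manifold of dimension $2\dim G+4$ by
  Lemma~\ref{lem:manifold}. It has an equivariant star product by
  Proposition~\ref{prop:exist}. It violates (ii) by
  Proposition~\ref{prop:noconn} and (iii) by
  Proposition~\ref{prop:missing}.
\end{proof}

Since $c^0$ is canonical, no choice of base points makes the image of
\eqref{eq:class} contain $[\omega-J_0]/\nu+\HH^2_\g(M)\formal$ for
these actions. We have not determined the image for a general action.
In particular, we do not know whether a relative class can lie outside
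$\HH^2_\g(M)$.

\end{document}
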